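\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\CS}{\mathcal S}
\newcommand{\oF}{\overline F}
\newcommand{\oM}{\overline M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\title[Moduli of separation coordinates]{The moduli of separation coordinates on Euclidean and hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"obel and Veselov proved that orthogonal separation coordinates on the sphere $S^n$, in normal form, are parametrized by the real Deligne--Mumford space $\oM_{n+2}(\R)$. They asked whether known moduli spaces play the same role for the other spaces of constant curvature. We answer this question for the two remaining Riemannian geometries. For Euclidean space, the centrally symmetric systems are parametrized by the real cactus flower space $\oF_n(\R)$. Those with paraboloidal factors are parametrized by explicit closed subsets of the same space, and the remaining ambiguity is finite. For hyperbolic space, the parameter spaces are the Euclidean ones together with two real forms of $\oM_{n+2}$. We deduce that in both geometries the variety of all St\"ackel systems is irreducible.
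\end{abstract}

\maketitle

\section{Introduction}

\subsection{Separation coordinates on spheres}
Let $M$ be a simply connected Riemannian space form of dimension $n\ge2$. Orthogonal coordinates on $M$ are called \textbf{separation coordinates} if the Hamilton--Jacobi equation of the geodesic flow separates in them. By the work of St\"ackel and Eisenhart \cite{Eis}, they correspond to certain $n$-dimensional spaces of Killing tensors, called St\"ackel systems. Kalnins--Miller \cite{KM2,Kal} listed all of them. Their list was extended to arbitrary signature by Kalnins--Miller--Reid \cite{KMR}, Rajaratnam--McLenaghan \cite{RM1} and Bolsinov--Konyaev--Matveev \cite{BKM}.

Such a list consists of many separate families. On the other hand, the St\"ackel systems form a closed subvariety $\CS(M)$ of a Grassmannian \cite{Sch}, so one can ask how the families fit together. For the sphere, Sch\"obel--Veselov \cite{SV} proved that the systems in normal form make up $\oM_{n+2}(\R)$, the real moduli space of stable genus 0 curves with $n+2$ marked points. In \cite[\S7]{SV} they asked whether separation coordinates on the other spaces of constant curvature, hyperbolic space in particular, are also governed by known moduli spaces. This is a case of the Main Problem of \cite{Sch}. We treat Euclidean space $\E^n$ and hyperbolic space $\HH^n$.

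\subsection{Euclidean space}
Write $J_{ij}=x_ip_j-x_jp_i$. A Killing tensor on $\E^n$ is \textbf{diagonal} if it has the form $\sum a_ip_i^2+\sum b_{ij}J_{ij}^2$. On the sphere, every St\"ackel system can be made diagonal by an isometry. On $\E^n$ this fails, because of paraboloidal coordinates.

We use the cactus flower space $\oF_n$ of Ilin--Kamnitzer--Li--Przytycki--Rybnikov \cite{IKLPR}. It compactifies the space of $n$ distinct points on a line modulo translation. For each $A\subset[n]=\{1,\dots,n\}$ with $|A|\le n/2$, we define a closed subset $Y_A\subset\oF_n(\R)$, with $Y_\emptyset=\oF_n(\R)$. The elements of $A$ label the axes of the paraboloids. Our first result combines Theorems \ref{th:diag}, \ref{th:normal} and \ref{th:congr}.

\begin{thm}\label{th:A}
There are explicit topological embeddings $\Sigma_A:Y_A\to\CS(\E^n)$ with the following properties.
\begin{enumerate}
\item The image of $\Sigma_\emptyset$ is the set of diagonal St\"ackel systems.
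\item Every St\"ackel system on $\E^n$ is congruent to some $\Sigma_A(C)$.
\item Two pairs $(A,C)$ give congruent systems if and only if they differ by a permutation of $[n]$ and by reversals of axes.
\end{enumerate}
\end{thm}

The paraboloidal systems fit into $\oF_n(\R)$ because of a quadratic substitution. A paraboloidal parameter $t$ is recorded by a marked point at distance $t^2/2$ from the point which labels the axis. After this substitution, the paraboloidal Killing tensors are obtained from the diagonal ones by a linear map that stays continuous on the whole boundary.

\subsection{Hyperbolic space}
Let $\oM^\sigma_{n+2}(\R)$ be the real form of $\oM_{n+2}$ in which two marked points are complex conjugate and the others are real. We prove the following (Theorem \ref{th:hyp}).

\begin{thm}\label{th:B}
The spaces
$$\oM_{n+2}(\R),\qquad \oM^\sigma_{n+2}(\R),\qquad Y_A\ \ (n\notin A)$$
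embed in $\CS(\HH^n)$, and every St\"ackel system on $\HH^n$ is congruent to one in their images.
\end{thm}

Congruences between these normal forms are studied in Proposition \ref{pr:hypcongr}.

\subsection{The whole variety}
The normal forms give global information about $\CS(M)$ (Theorem \ref{th:dense} and Proposition \ref{pr:cart}).

\begin{thm}\label{th:C}
The real varieties $\CS(\E^n)$ and $\CS(\HH^n)$ are irreducible, and the systems of generic confocal quadrics are dense in them for the classical topology. The closure of every congruence class in $\CS(\E^n)$ contains the Cartesian system.
\end{thm}

The last statement shows that, unlike for the sphere, the orbit space has no nonconstant continuous map to a Hausdorff space. This is why we describe it by compact families of normal forms.

\subsection{Earlier work and limitations}
The link between separation on space forms and the Gaudin model is due to Kuznetsov \cite{Kuz}. The theorem of Sch\"obel--Veselov rests on the description of $\oM_{n+1}$ as a space of commutative subalgebras, due to Aguirre--Felder--Veselov \cite{AFV}. The corresponding description of $\oF_n$ is due to Ilin--Kamnitzer--Rybnikov \cite[Theorem 3.12]{IKR}. The linear algebra behind Theorem \ref{th:A}(1) is thus essentially theirs; we include a short proof of the version we need. We use the classification results of \cite{KM2,RM1} as input. Limits of generic coordinates have long been used to produce the degenerate ones \cite{KMR}; Theorem \ref{th:C} concerns convergence in the Grassmannian.

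The question in \cite{SV} also covers indefinite metrics, which we do not treat. We also do not determine the full closure order on congruence classes.

\section{Some background}

\subsection{St\"ackel systems}
A \textbf{Killing tensor} on $M$ is a function on $T^*M$, quadratic in the momenta, which Poisson commutes with the metric. We also view it as a field of self-adjoint operators. Killing tensors are analytic, and local ones extend to $M$. They are quadratic expressions in Killing vectors.

A \textbf{St\"ackel system} is an $n$-dimensional space of Killing tensors which commute as operators at every point and also Poisson commute. These are closed algebraic conditions, so $\CS(M)$ is compact. The next lemma goes back to Eisenhart \cite{Eis}.

\begin{lem}\label{le:eis}
Let $W$ be a space of Killing tensors which commute as operators. Then evaluation at a generic point is injective on $W$, and $\dim W\le n$.
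\end{lem}

\begin{proof}
Near a generic point, the joint eigenspaces $E_1,\dots,E_s$ of $W$ are smooth. Let $\rho_1,\dots,\rho_s$ be the eigenvalues of $K\in W$. For orthonormal fields $X\in E_i$ and $Y\in E_j$, the Killing equation gives
$$Y\rho_j=0,\qquad X\rho_j=2(\rho_i-\rho_j)\langle X,\nabla_YY\rangle.$$
So $d\rho$ is linear in $\rho$. If $K$ vanishes at the point, then it vanishes nearby, and hence everywhere.
\end{proof}

Thus a St\"ackel system $\Sigma$ has $n$ joint eigenlines at a generic point. Any Killing tensor which preserves these lines on a nonempty open set lies in $\Sigma$.

We use the following classical facts.
\begin{enumerate}
\item St\"ackel systems correspond bijectively to separation coordinates $u_1,\dots,u_n$, up to permuting and reparametrizing them. The eigenlines are the coordinate directions \cite{Eis,KM1}.
\item A function $V$ is \textbf{separable} if $V=\sum v_i(u_i)g^{ii}$. This is equivalent to $d(K\,dV)=0$ for all $K\in\Sigma$ \cite{Ben}.
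\item If $V>0$ is separable, then the $u_i$ are separation coordinates for the metric $Vg$, and $1/V$ is separable for that metric. If $K\in\Sigma$ and $dV_K=K\,dV$, then $K-(V_K/V)|p|_g^2$ is a Killing tensor of $Vg$. This is the \textbf{St\"ackel transform} \cite{BoKM}.
\end{enumerate}

\subsection{The Deligne--Mumford space}
For a finite set $B$, let $\oM_{B+1}$ be the moduli space of stable genus 0 curves with marked points $z_i$, $i\in B$, and one more marked point $\infty$. The ratios $\mu_{ijk}=(z_i-z_k)/(z_i-z_j)$ embed it in a product of projective lines. By \cite[Theorem A.2]{AFV}, the image is defined by the homogenized equations
\begin{equation}\label{eq:M}
\mu_{ijk}\mu_{ikj}=1,\qquad \mu_{ijk}+\mu_{jik}=1,\qquad \mu_{ijk}\mu_{ikl}\mu_{ilj}=1.
\end{equation}
The first two equations say that each triple carries a nonzero vector $(y_{ij},y_{jk},y_{ki})$ with sum zero, defined up to scale. Here $y_{ji}=-y_{ij}$ and $\mu_{ijk}=y_{ik}/y_{ij}$. We call this vector the \textbf{shape} of the triple.

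\subsection{The cactus flower space}
Let $F_n(\R)$ be the space of $n$ distinct points $z_i\in\R$ modulo translation. By \cite[\S6]{IKLPR}, a point $C$ of the compact space $\oF_n(\R)$ consists of the following data.
\begin{itemize}
\item A partition of $[n]$ into \textbf{petals}.
\item For each petal $S$, real numbers $z_i$, $i\in S$, modulo translation. We put $\delta_{ij}=z_i-z_j$ within a petal, and $\delta_{ij}=\infty\in\R\PP^1$ otherwise.
\item For each petal $S$, a point $\mu\in\oM_{S+1}(\R)$ such that $(\delta_{ij},\delta_{jk},\delta_{ki})$ is a multiple of the shape of $i,j,k$, for every triple in $S$.
\end{itemize}
A sequence converges to $C$ if all $\delta_{ij}$ converge, and $\mu_{ijk}$ converges for each triple inside a petal of $C$.

The classes of the relation $\delta_{ij}=0$ are called \textbf{clusters}. Given $\delta$, the datum $\mu$ amounts to an arbitrary point $\mu_B\in\oM_{B+1}(\R)$ for each cluster $B$ of size at least 2. By spreading out each cluster slightly, we approximate $C$ by points with the same petals and only singleton clusters. By then placing the petals far apart on one line, we see that $F_n(\R)$ is dense.

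\section{Diagonal systems}

\subsection{The equations}
Let $W$ be a space of diagonal tensors
$$K=\sum_i a_ip_i^2+\sum_{i<j}b_{ij}J_{ij}^2.$$
We regard $a_i$ and $b_{ij}=b_{ji}$ as linear functionals on $W$.

\begin{lem}\label{le:wedge}
The elements of $W$ commute as operators if and only if, for all distinct $i,j,k$,
\begin{equation}\label{eq:wedge}
(a_i-a_j)\wedge b_{ij}=0,\qquad (b_{ik}-b_{jk})\wedge(b_{ij}-b_{jk})=0.
\end{equation}
\end{lem}

\begin{proof}
The matrix of $K$ has entries $K_{ii}=a_i+\sum_{k\ne i}b_{ik}x_k^2$ and $K_{ij}=-b_{ij}x_ix_j$. The commutator is skew-symmetric. As a 2-form on $W$, its $(i,j)$ entry is
$$-x_ix_j\Big((a_i-a_j)\wedge b_{ij}+\sum_{k\ne i,j}x_k^2\,(b_{ik}-b_{jk})\wedge(b_{ij}-b_{jk})\Big).\qedhere$$
\end{proof}

The second equation says that $b_{ij},b_{jk},b_{ki}$ satisfy a nontrivial linear relation whose coefficients sum to zero. For $S\subset[n]$, let $W_S$ be the projection of $W$ which keeps the coefficients with indices in $S$.

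\begin{lem}\label{le:restrict}
If $W$ satisfies \eqref{eq:wedge}, then $\dim W\le n$. If equality holds, then $\dim W_S=|S|$ for all $S$.
\end{lem}

\begin{proof}
Each $W_S$ satisfies \eqref{eq:wedge}. On the kernel of $W_S\to W_{S\setminus k}$, only the functionals $a_k$ and $b_{ik}$ can be nonzero. By \eqref{eq:wedge} they are pairwise dependent there. So forgetting an index lowers the dimension by at most one.
\end{proof}

\subsection{The parametrization}
For $C\in\oF_n(\R)$, let $\Sigma(C)$ be the space of diagonal tensors satisfying
\begin{gather}
a_i-a_j=\delta_{ij}b_{ij},\label{eq:pair}\\
y_{ij}b_{ij}+y_{jk}b_{jk}+y_{ki}b_{ki}=0.\label{eq:triple}
\end{gather}
If $\delta_{ij}=\infty$, then \eqref{eq:pair} means $b_{ij}=0$. Equation \eqref{eq:triple} is imposed for each triple in a petal, with $y$ its shape. It follows from \eqref{eq:pair} unless the triple lies in a cluster. In particular, for $C\in F_n(\R)$ the space $\Sigma(C)$ has the basis
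$$p_i^2+\sum_{j\ne i}\frac{J_{ij}^2}{z_i-z_j},\qquad i\in[n].$$
These are the classical commuting integrals of Jacobi's ellipsoidal coordinates.

\begin{thm}\label{th:diag}
The map $C\mapsto\Sigma(C)$ is an $S_n$-equivariant homeomorphism from $\oF_n(\R)$ onto the set of diagonal St\"ackel systems on $\E^n$.
\end{thm}

\begin{proof}
The space $\Sigma(C)$ satisfies \eqref{eq:wedge}; for a triple not contained in a petal, this is because two of its three $b$'s vanish. Hence $\dim\Sigma(C)\le n$. If $C_m\to C$, then every limit of the spaces $\Sigma(C_m)$ is contained in $\Sigma(C)$. Taking $C_m\in F_n(\R)$, we see that $\Sigma(C)$ has dimension $n$ and is a St\"ackel system. Taking arbitrary $C_m$, we see that the map is continuous.

Let $W$ be a diagonal St\"ackel system. We show that $W=\Sigma(C)$ for a unique $C$, using Lemma \ref{le:restrict} throughout.

Since $\dim W_{\{i,j\}}=2$, the dependent functionals $a_i-a_j$ and $b_{ij}$ are not both zero. So \eqref{eq:pair} holds for a unique $\delta_{ij}\in\R\PP^1$. Suppose that $\delta_{ij},\delta_{jk}$ are finite and $\delta_{ik}=\infty$. Then $b_{ik}=0$, so $b_{ij}\wedge b_{jk}=0$. This gives $\dim W_{\{i,j,k\}}\le2$, a contradiction. Thus finiteness of $\delta_{ij}$ is an equivalence relation, and it defines the petals.

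Let $S$ be a subset of a petal. The $b_{ij}$ with $i,j\in S$, together with one $a_i$, span $W_S^*$. So these $b_{ij}$ span at least $|S|-1$ dimensions. For a triple, the relation given by \eqref{eq:wedge} is therefore the only linear relation between its three $b$'s. It defines the shape. The relation $\delta_{ij}b_{ij}+\delta_{jk}b_{jk}+\delta_{ki}b_{ki}=0$ must be a multiple of it. So $\delta$ is additive and compatible with the shapes.

Finally, take $i,j,k,l$ in a petal. The span of $b_{jk},b_{kl},b_{lj}$ has dimension 2, so $b_{ij},b_{ik},b_{il}$ are not all zero modulo this span. Modulo this span they satisfy
$$y_{ij}b_{ij}=y_{ik}b_{ik},\qquad y'_{ik}b_{ik}=y'_{il}b_{il},\qquad y''_{il}b_{il}=y''_{ij}b_{ij},$$
where $y,y',y''$ are the shapes of the three triples containing $i$. The determinant of this system vanishes, which is the last equation of \eqref{eq:M}.

We have found the unique $C$ with $W\subset\Sigma(C)$, and equality holds by dimension. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism.
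\end{proof}

By \cite[Theorem 1.1]{IKLPR}, the space $\oF_n(\R)$ is aspherical and its $S_n$-equivariant fundamental group is the virtual cactus group. We obtain the following.

\begin{cor}
The space of diagonal St\"ackel systems on $\E^n$ is a classifying space for the pure virtual cactus group.
\end{cor}

\subsection{Spheres}
For $\mu\in\oM_{B+1}(\C)$, let $\Gamma(\mu)$ be the space of tensors $\sum_{i<j\in B}b_{ij}J_{ij}^2$ satisfying \eqref{eq:triple}. For real $\mu$ we use the same notation for its real part. If $|B|=1$, this space is zero.

\begin{thm}[\cite{AFV,SV}]\label{th:sphere}
\begin{enumerate}
\item The map $\Gamma$ identifies $\oM_{B+1}(\C)$ with the set of $(|B|-1)$-dimensional subspaces of the complex span of the $J_{ij}^2$ which satisfy \eqref{eq:wedge}. These subspaces Poisson commute.
\item Every St\"ackel system on the unit sphere of $\R^B$ is congruent to $\Gamma(\mu)$ for some real $\mu$, which is unique up to permutations of $B$.
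\end{enumerate}
\end{thm}

We will also need to know which reflections fix such tensors.

\begin{lem}\label{le:twin}
Let $v\in\C^B$ be a non-isotropic vector with support $T$. If the reflection along $v$ fixes $K=\sum b_{ij}J_{ij}^2$, then so does the whole group $O(\C^T)$.
\end{lem}

\begin{proof}
The operator $b:e_i\wedge e_j\mapsto b_{ij}\,e_i\wedge e_j$ satisfies the Bianchi identity, so it is determined by $K$. Hence it commutes with the reflection and preserves the eigenspace $v\wedge\C^B$. Thus for every $k$,
$$v\wedge\Big(\sum_{i\ne k}b_{ik}v_ie_i\Big)\wedge e_k=0.$$
This says that $b_{ik}$ is independent of $i\in T\setminus k$, and the claim follows.
\end{proof}

\section{Normal forms on Euclidean space}

\subsection{Flowers with axes}
Let $A\subset[n]$. We use $\alpha,\beta$ for elements of $A$ and $i,j$ for the other indices. Define
$$Y_A=\Big\{C\in\oF_n(\R):\ \delta_{\alpha\beta}=\infty\ (\alpha\ne\beta),\ \ \delta_{\alpha i}\in[\tfrac12,\infty],\ \ \min_i\delta_{\alpha i}=\tfrac12\Big\}.$$
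This is a closed subset. For $C\in Y_A$, each petal contains at most one element of $A$, which we call its \textbf{axis}. Put
$$t_{i\alpha}=\sqrt{2\delta_{\alpha i}}\in[1,\infty].$$

We define a linear map $\Phi_C$ on diagonal tensors. It sends the tensor with coefficients $(a,b')$ to
\begin{equation}\label{eq:Phi}
\sum_{k\in[n]}a_kp_k^2+\sum_{i<j}b_{ij}J_{ij}^2+2\sum_{i,\alpha}c_{i\alpha}\,p_iJ_{i\alpha},
\end{equation}
where
$$c_{i\alpha}=\frac{a_i-a_\alpha}{t_{i\alpha}},\qquad b_{ij}=b'_{ij}+\sum_\alpha\frac{c_{i\alpha}+c_{j\alpha}}{t_{i\alpha}+t_{j\alpha}},$$
and $1/\infty=0$. The map $\Phi_C$ depends continuously on $C\in Y_A$. It is injective on $\Sigma(C)$, because there the omitted coefficients $b'_{i\alpha},b'_{\alpha\beta}$ are determined by $a$. So
$$\Sigma_A(C):=\Phi_C(\Sigma(C))$$
is an $n$-dimensional space of Killing tensors which depends continuously on $C$.

This space is a direct sum over the petals. The summand of a petal without an axis is given by \eqref{eq:pair} and \eqref{eq:triple}. On a petal with axis $\alpha$, write $t_i=t_{i\alpha}$ and $c_i=c_{i\alpha}$.

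\begin{lem}\label{le:par}
The summand of a petal with axis $\alpha$ is given by
\begin{equation}\label{eq:par}
a_i-a_\alpha=t_ic_i,\qquad c_i-c_j=(t_j-t_i)b_{ij},
\end{equation}
together with \eqref{eq:triple} for the triples inside a cluster.
\end{lem}

\begin{proof}
The first equation is the definition of $c_i$. Since $\delta_{ij}=(t_j^2-t_i^2)/2$, we have
$$a_i-a_j-\delta_{ij}b'_{ij}=\frac{t_i+t_j}2\big(c_i-c_j-(t_j-t_i)b_{ij}\big).$$
So \eqref{eq:pair} becomes the second equation. Inside a cluster, $t_i$ and $c_i$ are constant, and hence so is $b_{ij}-b'_{ij}$. Thus \eqref{eq:triple} is unchanged.
\end{proof}

\subsection{Confocal quadrics}
To a petal $S$ without an axis, we attach a field of operators and a family of quadrics on $\R^S$:
\begin{equation}\label{eq:ell}
L_S=\diag(z)-xx^T,\qquad \sum_i\frac{x_i^2}{z_i-\lambda}=1.
\end{equation}
For a petal with axis $\alpha$, we put $t_\alpha=0$ and take instead
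\begin{equation}\label{eq:parab}
L_S=\diag(t)+e_\alpha x^T+xe_\alpha^T,\qquad \sum_{i\ne\alpha}\frac{x_i^2}{\lambda-t_i}=\lambda-2x_\alpha.
\end{equation}
In what follows we do not count $\{\alpha\}$ as a cluster. At a generic point, the eigenspaces of $L_S$ are of two kinds. There are the normal lines of the quadrics through the point, and the tangent spaces of the spheres in $\R^B$ centred at $0$, for the clusters $B\subset S$.

The adjugate of $L_S-\lambda$, divided by a function of $\lambda$, is the Killing tensor $K_S(\lambda)$ with coefficients
\begin{align*}
&a_i=\frac1{z_i-\lambda},\quad b_{ij}=-a_ia_j &&\text{in case \eqref{eq:ell}},\\
&c_i=\frac1{\lambda-t_i},\quad a_i=\lambda c_i,\quad a_\alpha=1,\quad b_{ij}=-c_ic_j&&\text{in case \eqref{eq:parab}}.
\end{align*}
This follows from the formulas for inverting a rank one update and a bordered matrix.

\begin{lem}\label{le:span}
The space $\Sigma_A(C)$ is spanned by the tensors $K_S(\lambda)$ and the spaces $\Gamma(\mu_B)$.
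\end{lem}

\begin{proof}
These tensors satisfy the equations of $\Sigma_A(C)$. The spaces $\Gamma(\mu_B)$ have $a=0$ and contribute $\sum(|B|-1)$ dimensions. If $S$ has $r$ clusters, then the vectors $a$ of the $K_S(\lambda)$ span $r$ dimensions, or $r+1$ if $S$ has an axis. The total is $n$.
\end{proof}

We use the classification of Kalnins--Miller in the following form.

\begin{thm}[\cite{KM2}]\label{th:KM}
Up to an isometry, the separation coordinates on $\E^n$ are the following. Partition $[n]$ into sets $S$. On each $\R^S$, take the roots $\lambda$ of an equation \eqref{eq:ell} or \eqref{eq:parab}, whose parameters may coincide. For each maximal set $B$ of indices with equal parameters, add arbitrary separation coordinates on the unit sphere of $\R^B$.
\end{thm}

\begin{thm}\label{th:normal}
The map $\Sigma_A$ embeds $Y_A$ in $\CS(\E^n)$. Every St\"ackel system on $\E^n$ is congruent to some $\Sigma_A(C)$.
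\end{thm}

\begin{proof}
Take coordinates as in Theorem \ref{th:KM}. A translation along $e_\alpha$ adds a constant to the $t_i$, so we may assume that $\min t_i=1$ on each paraboloidal factor. By Theorem \ref{th:sphere}, we may rotate each $\R^B$ so that the system on its sphere is some $\Gamma(\mu_B)$. These data define a set $A$ and a point $C\in Y_A$, and every point of every $Y_A$ arises in this way.

The tensors $K_S(\lambda)$ are polynomials in $L_S$, so they preserve the coordinate directions. So do the tensors in $\Gamma(\mu_B)$. By Lemma \ref{le:span}, the St\"ackel system of the coordinates is $\Sigma_A(C)$.

It remains to recover $C$ from $\Sigma_A(C)$. The constant tensors in $\Sigma_A(C)$ are spanned by the projections $\sum_{k\in S}p_k^2$, so they determine the petals. Equations \eqref{eq:pair} and \eqref{eq:par} then determine $z$ and $t$. The tensors vanishing at the origin form $\bigoplus_B\Gamma(\mu_B)$, which determines $\mu$. So $\Sigma_A$ is a continuous injection of a compact space.
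\end{proof}

\begin{eg}
For $n=2$, the space $\oF_2(\R)$ is the projective line with coordinate $\delta_{12}$. The point $0$ gives polar coordinates, $\infty$ gives Cartesian ones, and the other points give elliptic ones. The space $Y_{\{2\}}$ is one point, which gives parabolic coordinates.

For $n=3$, eight of the eleven classical systems lie on the surface $\oF_3(\R)$. The other three lie on $Y_{\{3\}}$, which is an interval. Its midpoint gives rotational parabolic coordinates, its endpoints give parabolic cylindrical ones, and its other points give paraboloidal ones.
\end{eg}

\subsection{Congruences}
The \textbf{reversal} of an axis $\alpha$ replaces the numbers $t_i$ on its petal by $1+\max_j t_j-t_i$ and keeps all the $\mu_B$. It is realized by an isometry. Indeed, the reflection $x_\alpha\mapsto\tau-x_\alpha$ replaces $c_i$ by $-c_i$ and $a_i$ by $a_i-2\tau c_i$. By \eqref{eq:par}, it replaces $t_i$ by $2\tau-t_i$.

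\begin{thm}\label{th:congr}
The systems $\Sigma_A(C)$ and $\Sigma_{A'}(C')$ are congruent if and only if $(A',C')$ is obtained from $(A,C)$ by a permutation and reversals.
\end{thm}

\begin{proof}
Let $g(x)=Rx+v$ carry the first system to the second. It preserves constant tensors, so $R$ maps the spaces $\R^S$ to the spaces $\R^{S'}$. We may therefore assume that there is one petal, of size at least 2. Write $L,L'$ for the two operators.

Consider the tensors in the system whose quadratic part in $x$ is rotation invariant. This condition is preserved by isometries. If there is no axis, it says that all $b_{ij}$ are equal. If there is an axis, it says that all $b_{ij}$ vanish, since \eqref{eq:Phi} has no term $J_{i\alpha}^2$. By \eqref{eq:pair} and \eqref{eq:par}, in both cases these tensors form the plane spanned by the metric and $(\tr L)-L$. Hence there are constants $\kappa\ne0$ and $\kappa'$ with
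\begin{equation}\label{eq:gL}
g_*L=\kappa L'+\kappa'.
\end{equation}
Comparing degrees in $x$, either both petals have an axis or neither does.

Suppose that neither does. The quadratic, linear and constant parts of \eqref{eq:gL} give
$$\kappa=1,\qquad v=0,\qquad R\diag(z)R^{-1}=\diag(z')+\kappa'.$$
Suppose that both do, and put $e=Re_\alpha$. The linear part gives $e=\kappa e_{\alpha'}$, so $\kappa=\pm1$. After a reversal we may assume that $\kappa=1$. The constant part is
$$R\diag(t)R^{-1}-ev^T-ve^T=\diag(t')+\kappa'.$$
Applying it to $e$ gives $v=-\kappa'e/2$. Restricting it to $e^\perp$ and using $\min t_i=\min t'_i=1$ gives $\kappa'=0$. So $v=0$.

In both cases, after a permutation, $C$ and $C'$ have the same $\delta$, and $g$ is a linear map preserving each $\R^B$. It preserves the tensors which vanish at the origin, so it carries $\Gamma(\mu_B)$ to $\Gamma(\mu'_B)$. By Theorem \ref{th:sphere}, the points $\mu_B$ and $\mu'_B$ differ by a permutation of $B$.
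\end{proof}

A point reflection cannot fix the operator \eqref{eq:parab}, whose trace is $2x_\alpha$ plus a constant. So the systems with $A=\emptyset$ are, up to congruence, exactly those whose tensors have a common centre of symmetry.

\subsection{Mirrors}
A hyperplane is a \textbf{mirror} of $\Sigma$ if the reflection in it fixes every tensor in $\Sigma$. The hyperplanes $x_i=0$ with $i\notin A$ are mirrors of $\Sigma_A(C)$.

\begin{lem}\label{le:mirror}
Every mirror of $\Sigma_A(C)$ can be moved to a hyperplane $x_i=0$, $i\notin A$, by an isometry preserving $\Sigma_A(C)$.
\end{lem}

\begin{proof}
The reflection fixes the constant tensors, so its normal lies in one $\R^S$. If $|S|=1$, we use a translation. Otherwise the reflection fixes $L_S$. By the computation following \eqref{eq:gL}, it is linear and its normal lies in $\R^B$ for a cluster $B$. The coefficients $a_i$ and $c_i$ are constant on $B$. So by Lemma \ref{le:twin}, the system is fixed by $O(\R^T)$, where $T$ is the support of the normal.
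\end{proof}

\begin{lem}\label{le:pot}
The function $x_n^{-2}$ is separable for $\Sigma$ if and only if $x_n=0$ is a mirror of $\Sigma$. In that case $K\,d(x_n^{-2})=d(K_{nn}x_n^{-2})$ for all $K\in\Sigma$.
\end{lem}

\begin{proof}
Let $i,j<n$. The Killing equations include
$$\partial_nK_{nn}=0,\qquad \partial_jK_{nn}=-2\partial_nK_{nj},\qquad \partial_nK_{ij}=-\partial_iK_{nj}-\partial_jK_{ni}.$$
By the second one, the $dx_n\wedge dx_j$ component of $d(K\,d(x_n^{-2}))$ vanishes if and only if $x_n\partial_nK_{nj}=K_{nj}$. If this holds, then $K_{nj}$ is odd in $x_n$. The other two equations then show that $K_{nn}$ and $K_{ij}$ are even, so the reflection fixes $K$.

Conversely, if the reflection fixes $K$, then $K_{nj}$ is odd in $x_n$ and has degree at most 2. So $K_{nj}=x_n\partial_nK_{nj}=-\frac12x_n\partial_jK_{nn}$. This gives the formula.
\end{proof}

\section{Normal forms on hyperbolic space}

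\subsection{Three families}
We realize $\HH^n$ as a sheet of $\langle x,x\rangle=-x_0^2+x_1^2+\dots+x_n^2=-1$. Choose complex orthonormal coordinates $w_0,\dots,w_n$, with $w_k=x_k$ for $k\ge2$, in one of two ways:
$$\text{(I)}\ \ w_0=\sqrt{-1}\,x_0,\ \ w_1=x_1,\qquad\quad \text{(II)}\ \ w_0=\overline{w_1}=\frac{x_1+\sqrt{-1}\,x_0}{\sqrt2}.$$
Form the spaces $\Gamma(\mu)$, for $\mu\in\oM_{n+2}(\C)$, in these coordinates. Complex conjugation fixes each $J_{ij}^2$ in case (I), and exchanges the indices $0$ and $1$ in case (II). So $\Gamma(\mu)$ is the complexification of a space of real Killing tensors exactly when $\mu\in\oM_{n+2}(\R)$ in case (I), and $\mu\in\oM_{n+2}^\sigma(\R)$ in case (II).

By homogeneity, combinations of the $J_{ij}^2$ commute on $\HH^n$ if and only if they commute on $\C^{n+1}$. So Lemma \ref{le:wedge} and Theorem \ref{th:sphere}(1) identify these two real loci with the sets of St\"ackel systems lying in the span of the $J_{ij}^2$. We call them \textbf{families (I) and (II)}.

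For the third family we use the half-space model $x_n>0$, with metric $|dx|^2/x_n^2$. Let $\Sigma$ be a Euclidean system with mirror $x_n=0$. By Lemma \ref{le:pot} and the St\"ackel transform, its coordinates also separate on $\HH^n$. Their hyperbolic system is
\begin{equation}\label{eq:H}
\Sigma^H=\R\,x_n^2|p|^2+\{K-K_{nn}|p|^2:K\in\Sigma\}.
\end{equation}
This has dimension $n$. Indeed, the map $K\mapsto K-K_{nn}|p|^2$ kills only the multiples of the metric, and its values have zero $(n,n)$ entry. So $\Sigma\mapsto\Sigma^H$ is continuous. It is injective because it keeps the eigenlines. Thus $C\mapsto\Sigma_A(C)^H$ embeds $Y_A$ in $\CS(\HH^n)$ whenever $n\notin A$. These systems form \textbf{family (III)}.

A \textbf{pole} of a hyperbolic system is a real null linear form $\ell\ne0$, taken up to scale, such that $\ell^{-2}$ is separable. We view it as a point of the ideal boundary.

\begin{lem}\label{le:pole}
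A system has a pole if and only if it is congruent to one in family (III).
\end{lem}

\begin{proof}
Given a pole, choose the half-space model so that $\ell=1/x_n$. By the St\"ackel transform with $V=x_n^2$, the coordinates separate on $\E^n$, and $x_n^{-2}$ is separable there. By Lemma \ref{le:pot}, the boundary hyperplane is a mirror. By Theorem \ref{th:normal} and Lemma \ref{le:mirror}, a Euclidean isometry preserving the half-space brings the Euclidean system to the form $\Sigma_A(C)$ with $n\notin A$. This isometry is also a hyperbolic one. The converse follows from the same St\"ackel transform.
\end{proof}

\subsection{Reduction to normal form}
For a self-adjoint operator $Q$ on $\R^{1,n}$, let $L_Q$ be its compression to the tangent spaces $x^\perp$ of $\HH^n$. These fields are the concircular tensors of $\HH^n$ \cite{RM2}. We use the KEM separation theorem of Rajaratnam--McLenaghan.

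\begin{thm}[\cite{RM1}]\label{th:KEM}
Given separation coordinates on $\HH^n$, $n\ge2$, there is a non-scalar $Q$ such that $L_Q$ preserves the coordinate directions. Each nonconstant eigenvalue of $L_Q$ is simple and is a function of the corresponding coordinate. The coordinates which belong to a constant eigenvalue are separation coordinates on the leaves of its eigenspace distribution.
\end{thm}

Put $R_\lambda=(\lambda-Q)^{-1}$ and $f(\lambda)=\langle x,R_\lambda x\rangle$. Schur complements give
\begin{gather}
\det(\lambda-L_Q)=-f(\lambda)\det(\lambda-Q),\label{eq:char}\\
K_Q(\lambda):=f(\lambda)\langle p,R_\lambda p\rangle-\langle x,R_\lambda p\rangle^2=f(\lambda)\,\langle p,(\lambda-L_Q)^{-1}p\rangle.\label{eq:KQ}
\end{gather}
Thus the nonconstant eigenvalues of $L_Q$ are the zeros of $f$, and their eigenlines are normal to the quadrics $f(\lambda)=0$. At a generic point, the remaining eigenspaces are $N\cap x^\perp$, for the eigenspaces $N$ of $Q$. The tensor $K_Q(\lambda)$ is a quadratic form in $x\wedge p$, so it is a Killing tensor.

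\begin{thm}\label{th:hyp}
Every St\"ackel system $\Sigma$ on $\HH^n$ is congruent to one in family (I), (II) or (III).
\end{thm}

\begin{proof}
We use induction on $n$. For $n=1$, the only system lies in (I). For $n\ge2$, take $Q$ as in Theorem \ref{th:KEM}. In Lorentzian signature there are two possibilities. Either $Q$ is diagonalizable over $\C$, with at most one pair of non-real eigenvalues, both simple. Or $Q$ has real spectrum and exactly one nontrivial Jordan block.

Suppose that $Q$ has a Jordan block of size $e\ge2$, with eigenvalue $z$. Then $f$ has a pole of order $e$ at $z$. Its leading coefficient is $\pm\ell(x)^2$, where $\ell$ is the null form dual to an eigenvector in this block. Use the zeros $u_a$ of $f$ as coordinates. Differentiating $f(u_a)=0$ gives $f'(u_a)\nabla u_a=-2R_{u_a}x$. Since $\langle R_\lambda x,R_\lambda x\rangle=-f'(\lambda)$, we get
$$g^{aa}=-4/f'(u_a).$$
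The function $1/((\lambda-z)^{e+1}f(\lambda))$ is $O(\lambda^{-e})$ at infinity, so its residues sum to zero. Therefore
$$\pm\ell^{-2}=\sum_a\frac{g^{aa}}{4(u_a-z)^{e+1}}.$$
So $\ell$ is a pole of $\Sigma$, and Lemma \ref{le:pole} applies.

Now suppose that $Q$ is diagonalizable, with $r$ eigenspaces. Let $N$ be an eigenspace of dimension at least 2. It is real and nondegenerate, and $N\cap x^\perp$ is tangent to the orbit of $O(N)$. The coordinates belonging to $N$ depend only on the direction of the projection $x_N$. They are separation coordinates on the unit sphere or hyperboloid of $N$. Their St\"ackel system $\Gamma_N$ consists of quadratic forms in $x_N\wedge p_N$. These define Killing tensors on $\HH^n$ which preserve the coordinate directions, so $\Gamma_N\subset\Sigma$.

By \eqref{eq:KQ}, we also have $K_Q(\lambda)\in\Sigma$. The terms of $K_Q(\lambda)$ which mix two eigenspaces have coefficients $1/((\lambda-z)(\lambda-z'))$, with $z\ne z'$. These functions span $r-1$ dimensions. Since $(r-1)+\sum(\dim N-1)=n$, the system $\Sigma$ is spanned by the $K_Q(\lambda)$ and the $\Gamma_N$.

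For each definite $N$, Theorem \ref{th:sphere} gives an orthonormal basis in which $\Gamma_N$ lies in the span of the $J_{ij}^2$. If no $N$ of dimension at least 2 is Lorentzian, then $Q$ has either a simple timelike eigenvector or a conjugate pair of eigenvectors. So $\Sigma$ is congruent to a system in (I) or (II).

Otherwise we apply the induction hypothesis to the Lorentzian eigenspace $N$. If $\Gamma_N$ is congruent to a system in (I) or (II), then so is $\Sigma$. If not, then $\Gamma_N$ has a pole $\ell$. Write $x_N=\rho\hat x$, with $\hat x$ on the hyperboloid of $N$, and let $h$ be the metric of this hyperboloid. Then $\ell(\hat x)^{-2}=\sum v_i(u_i)h^{ii}$ and $g^{ii}=\rho^{-2}h^{ii}$. Hence $\ell(x_N)^{-2}=\sum v_i(u_i)g^{ii}$, and $\Sigma$ has a pole.
\end{proof}

\subsection{Congruences}
Call a system \textbf{exceptional} if each of its tensors is fixed by a common one-parameter group of hyperbolic translations.

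\begin{prop}\label{pr:hypcongr}
\begin{enumerate}
\item Two systems in (I) are congruent if and only if they differ by a permutation of $\{0,\dots,n\}$ fixing $0$. The same holds in (II), with permutations preserving $\{0,1\}$.
\item A non-exceptional congruence class meets only one of the three families.
\item Non-exceptional systems $\Sigma_1^H,\Sigma_2^H$ in (III) are congruent if and only if a Euclidean similarity preserving the half-space carries $\Sigma_1$ to $\Sigma_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma$ lie in (I) or (II). The maximal sets $T$ such that $O(\C^T)$ fixes each tensor of $\Sigma$ partition the indices. Suppose that $\Sigma$ lies in the span of the $J_{ij}^2$ for a second orthonormal frame. By Lemma \ref{le:twin}, this frame is a union of orthonormal bases of the spaces $\C^T$. So the coefficients $b_{ij}$ agree in the two frames, under any matching of indices which respects the sets $T$. A space $\C^T$ spanned by real spacelike basis vectors contains no real timelike vector. Hence, for two frames of the same type, the distinguished indices can be matched with each other. This proves (1), since the stated permutations are realized by isometries.

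If a system in (II) is congruent to one in (I), it is fixed by the reflection along a real timelike vector. The support of this vector contains $0$ and $1$. By Lemma \ref{le:twin}, the system is exceptional.

Next, a system with two poles is exceptional. To see this, place the poles at $\infty$ and $0$ in the half-space model. By \eqref{eq:H}, each tensor has degree at most 2 in $x$. So it stays bounded under $(x,p)\mapsto(sx,p/s)$ as $s\to\infty$. Exchanging the poles, it also stays bounded as $s\to0$. Hence it is invariant. A congruence between non-exceptional systems in (III) therefore fixes $\infty$, which proves (3).

Finally, a system in (I) or (II) cannot have exactly one pole. In case (I), it is fixed by a point reflection of $\HH^n$, which acts freely on the ideal boundary. In case (II), the sign changes of $x_2,\dots,x_n$ would force the pole to be $x_0\pm x_1$. These two null lines are exchanged by the complex reflection $w_0\mapsto-w_0$. This reflection preserves the algebraic condition $d(K\,d\ell^{-2})=0$, so both would be poles. This proves (2).
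\end{proof}

\section{Degenerations}

We call a system on $\E^n$ \textbf{generic} if it is congruent to $\Sigma(C)$ with $C\in F_n(\R)$. Such a system is spanned by the adjugates of $L-\lambda$, where $L=Z-(x-v)(x-v)^T$ and $Z$ is symmetric with simple spectrum. We call a system on $\HH^n$ \textbf{generic} if it is spanned by the $K_Q(\lambda)$, where $Q$ has simple spectrum over $\C$. Up to congruence, these are the systems in (I) and (II) which come from smooth curves.

\begin{lem}\label{le:limit}
Let $\Sigma_m$ and $\Sigma$ be St\"ackel systems, and let $L_m$ be a field of self-adjoint operators commuting with $\Sigma_m$. Suppose that, on a nonempty open set, $L_m$ has simple spectrum and its eigenlines converge to those of $\Sigma$. Then $\Sigma_m\to\Sigma$.
\end{lem}

\begin{proof}
Every limit point of $\Sigma_m$ preserves the eigenlines of $\Sigma$ on this open set. By Lemma \ref{le:eis}, it equals $\Sigma$.
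\end{proof}

\begin{thm}\label{th:dense}
Generic systems are dense in $\CS(\E^n)$ and in $\CS(\HH^n)$. In particular, both varieties are irreducible.
\end{thm}

\begin{proof}
We begin with $\E^n$. By Theorem \ref{th:normal} and continuity, it suffices to approximate $\Sigma_A(C)$ when all clusters are singletons. Let $S_1,\dots,S_m$ be the petals. Each $L_{S_k}$ has simple spectrum near a generic point.

Take large numbers $s,s'$ and put $v=s\sum_{\alpha\in A}e_\alpha$. Let $D$ be the diagonal matrix whose block on $S_k$ is $\diag(z)+ks'$ if $S_k$ has no axis, and $s\diag(t)+ks'$ if it has one. Consider
$$L=D+vx^T+xv^T-xx^T=(D+vv^T)-(x-v)(x-v)^T.$$
Up to adding a constant, its diagonal block on $S_k$ is $L_{S_k}$ in the first case and $sL_{S_k}-x_{S_k}x_{S_k}^T$ in the second. As $s'\to\infty$, the eigenlines of $L$ converge to those of these blocks. As $s\to\infty$, the latter converge to the eigenlines of $\Sigma_A(C)$. Both limits are uniform near a generic point. After an arbitrarily small perturbation of $D$, the matrix $D+vv^T$ has simple spectrum, so $L$ defines a generic system. Now Lemma \ref{le:limit} applies. If $n\notin A$, all the approximating systems can be chosen with mirror $x_n=0$.

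We turn to $\HH^n$. Smooth curves are dense in both real loci of the smooth variety $\oM_{n+2}$, which settles (I) and (II). For (III), by the previous paragraph, it suffices to approximate $\Sigma(C)^H$ for $C\in F_n(\R)$. Normalize $z_n=0$. The half-space is mapped to the hyperboloid $\sum_{i<n}X_i^2-UV=-1$ by
$$X_i=x_i/x_n,\qquad U=1/x_n,\qquad V=|x|^2/x_n.$$
The quadrics \eqref{eq:ell} become
$$\sum_{i<n}\frac{X_i^2}{1-\lambda/z_i}-UV-\lambda U^2=0.$$
This is the equation $\langle X,(1-\lambda Q)^{-1}X\rangle=0$. Here $Q$ acts by $1/z_i$ on the $i$-th axis, and is nilpotent on the $(U,V)$-plane with quadratic form $-U^2$. So at a generic point $L_Q$ has simple spectrum and the same eigenlines as $\Sigma(C)^H$. We approximate $Q$ by self-adjoint operators with simple spectrum and apply Lemma \ref{le:limit}.

In both geometries, the generic systems are the image of a Zariski open subset of a vector space under a regular map. So their closure is irreducible.
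\end{proof}

\begin{prop}\label{pr:cart}
The closure of every congruence class in $\CS(\E^n)$ contains the Cartesian system.
\end{prop}

\begin{proof}
Translation by $se_1$ acts on Killing tensors polynomially in $s$. So the translates of a system have a limit in the Grassmannian as $s\to\infty$, and this limit is invariant under translations along $e_1$. Repeating this for $e_2,\dots,e_n$, we find a translation invariant system in the closure. Its eigenlines are constant, so it is congruent to the Cartesian system.
\end{proof}

\end{document}
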